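\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\newtheorem{rema}[teor]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dem}{\noindent{\bf Proof: }}

\title{\bf On timelike geodesics of compact static spacetimes: a Riemannian proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
S\'anchez proved that in a compact static spacetime (1) any two points are joined by a timelike geodesic, and (2) every closed timelike curve is freely homotopic to a closed timelike geodesic, and such geodesics exist. We give a short proof which needs no causality theory and no covering spacetime. It consists in taking a shortest Riemannian geodesic in the product of the spacetime with a circle, whose length is chosen by the intermediate value theorem. The conformally static case is then deduced by a short classical argument.
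\end{abstract}

\section{Introduction}\label{s1}

This note gives a simple proof of S\'anchez's theorem on the timelike geodesics of compact static spacetimes \cite[Theorem 1.3]{Sa}, stated below as Theorem \ref{tmain}.

Tipler \cite{Ti} and Galloway \cite{Ga} obtained closed timelike geodesics by maximizing Lorentzian length; see also Guediri \cite{Gu}. For compact static spacetimes, Caponio, Masiello and Piccione \cite{CMP} proved geodesic connectedness by variational methods, and found closed geodesics in the free homotopy classes given by finite conjugacy classes. S\'anchez's proof follows Tipler's approach and has three stages. First, timelike curves between arbitrary points are produced from a torus of isometries. Second, the universal covering is shown to split and to be globally hyperbolic, so that the Avez--Seifert theorem applies. Third, a finiteness argument for deck transformations gives a maximum of the time separation between a point and its translate, and the resulting loop is shown to have no corner.

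Later work allows some shortcuts. The first stage follows from reflectivity \cite[Section 2]{MC}. The compactness needed for maximization can be drawn from Suhr's bound on the Riemannian length of causal curves \cite{Su}. One must still construct a timelike curve and then solve a Lorentzian maximization problem. Flores, Javaloyes and Piccione \cite{FJP} obtain a closed timelike geodesic from any Killing field which is timelike somewhere, but not in a prescribed class.

The proof below needs neither a preliminary timelike curve nor a Lorentzian maximization. It is organized as follows.

In Section \ref{s2} we recall that a static metric $g$, with static vector field $K$, determines a closed one-form $\omega$ and a Riemannian metric $h$ by
\begin{equation}\label{edef}
\beta=-g(K,K),\qquad \omega=-\frac{g(K,\cdot)}{\beta},\qquad h=\frac{g}{\beta}+2\,\omega^2 .
\end{equation}
By a \emph{class} we mean either a homotopy class of curves with fixed endpoints or a free homotopy class of closed curves. A geodesic in a free class is always required to be \emph{closed}, that is, to have equal initial and final velocities. In Section \ref{s3} we prove the following criterion, where $L_h$ denotes $h$-length.

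\begin{teor}\label{tcrit}
Let $(M,g)$ be a compact static spacetime. If a class $\C$ contains a curve $\alpha$, of any causal character, such that
\begin{equation}\label{ecrit}
L_h(\alpha)<\sqrt2\int_\alpha\omega ,
\end{equation}
then $\C$ contains a future-directed timelike geodesic.
\end{teor}

Future-directed timelike curves satisfy (\ref{ecrit}). So does a long integral curve of $K$ followed by any path of bounded length. As we check in Section \ref{s4}, these two observations give the whole theorem.

\begin{teor}[S\'anchez]\label{tmain}
In a compact static spacetime $(M,g)$:

(1) For all $p,q\in M$ there is a timelike geodesic from $p$ to $q$.

(2) If a free homotopy class (equivalently, a conjugacy class of deck transformations of the universal covering) contains a closed timelike curve, then it contains a closed timelike geodesic. Moreover, $M$ has at least one closed timelike geodesic.
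\end{teor}

Section \ref{s5} is not needed for Theorem \ref{tmain}. It gives the conformal extension noted in \cite[Remark 5.1]{Sa}, and short proofs of the two general results \cite[Theorems 1.1 and 1.2]{Sa}.

Two ingredients of Section \ref{s3} are known. The metrics $h$ and $g/\beta$ have the same geodesics. This is observed in \cite[Remarks 2.5 and 5.1]{Sa}, together with the obstacle to using it, which is the conformal factor $\beta$. Also, timelike geodesics can be regarded as null geodesics in one more dimension, where conformal factors do no harm. This device, which is related to the Eisenhart lift, is used for stationary spacetimes by Caponio, Javaloyes and Masiello \cite{CJM}, and it underlies the Epstein metric studied by Figueiredo and Nat\'ario \cite{FN}. What we add is to close the extra dimension into a circle of adjustable length, and to replace the pointwise timelike condition by the integral condition (\ref{ecrit}).

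\section{Preliminaries. Static metrics}\label{s2}

Manifolds are smooth, connected and without boundary, and curves are piecewise smooth. A spacetime is a time-oriented Lorentzian manifold of dimension at least $2$ and signature $(-,+,\dots,+)$. It is \emph{static} if it has a timelike Killing field $K$ with $K^\perp$ integrable. We take $K$ future-directed.

Moving a small integral hypersurface $S$ of $K^\perp$ by the flow of $K$ gives local coordinates $(t,x)$ in which $K=\partial_t$ and
\begin{equation}\label{eloc}
g=-\beta(x)\,dt^2+g_S,\qquad \omega=dt,\qquad h=dt^2+g_S/\beta ,
\end{equation}
with $g_S$ Riemannian and independent of $t$. Hence $\omega$ is closed, $h$ is Riemannian, and
\begin{equation}\label{eunit}
\omega(K)=|K|_h=1,\qquad |\omega(v)|\le |v|_h\quad\mbox{for all } v\in TM .
\end{equation}
In particular $\int\omega$ is constant on each class. From (\ref{edef}),
\begin{equation}\label{econe}
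v \mbox{ is future-directed timelike}\iff |v|_h<\sqrt2\,\omega(v).
\end{equation}

We shall use two textbook facts.

\begin{itemize}
\item[(A)] (Hilbert, Cartan; see \cite[Section 1.5]{Jo}.) In a compact Riemannian manifold, every class contains a shortest curve, and this curve is a geodesic when parametrized with constant speed (a closed one if the class is free).

\item[(B)] A null geodesic $c(s)$ of a Lorentzian metric $m$ is also a null geodesic of $fm$, for any smooth $f>0$, in the parameter $u$ given by $du=f(c(s))\,ds$.
\end{itemize}

\section{A criterion for timelike geodesics}\label{s3}

\noindent{\it Proof of Theorem \ref{tcrit}.}
Put $T=\int_\alpha\omega>0$. Let $N=M\times\R/\Z$, with coordinate $z$ on the circle. For $\tau>0$ consider the metrics
$$
g_\tau=\frac{g+\tau^2dz^2}{\beta},\qquad
h_\tau=g_\tau+2\,\omega^2=h+\frac{\tau^2}{\beta}\,dz^2
$$
on $N$. By (\ref{eloc}), they are locally the products $-dt^2+k$ and $dt^2+k$, with the same Riemannian factor $k=(g_S+\tau^2dz^2)/\beta$. So they have the same geodesics, and $\omega(c')$ is constant along each geodesic $c$.

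\smallskip
{\em Step 1: choice of $\tau$.} Parametrize $\alpha$ on $[0,1]$. Let $\hat\C$ be the class in $N$, of the same kind as $\C$, of the curve $s\mapsto(\alpha(s),s)$. Its members project into $\C$ and wind once around the circle. Therefore the infimum $\ell(\tau)$ of their $h_\tau$-lengths satisfies
$$
\frac{\tau}{\max\sqrt\beta}\;\le\;\ell(\tau)\;\le\;L_h(\alpha)+\frac{\tau}{\min\sqrt\beta}.
$$
Thus $\ell(\tau)>\sqrt2\,T$ for large $\tau$ and, by (\ref{ecrit}), $\ell(\tau)<\sqrt2\,T$ for small $\tau$. The function $\ell$ is continuous, because $h_\tau\le h_\sigma\le(\sigma/\tau)^2h_\tau$ for $\tau\le\sigma$. So we can fix $\tau>0$ with
$$
\ell(\tau)=\sqrt2\,T .
$$

{\em Step 2: the shortest curve is null.} By (A), $\hat\C$ contains an $h_\tau$-geodesic $c:[0,1]\to N$ of speed $\sqrt2\,T$. It is also a $g_\tau$-geodesic. The constant $\omega(c')$ has integral $T$, so it equals $T$. Hence
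$$
g_\tau(c',c')=h_\tau(c',c')-2\,\omega(c')^2=2T^2-2T^2=0 .
$$

{\em Step 3: projection to $M$.} By (B), an increasing reparametrization turns $c$ into a null geodesic $(\gamma,z):[0,1]\to N$ of the product metric $g+\tau^2dz^2$. Both components are then geodesics. As $z$ winds once, $z'\equiv1$. So $\gamma$ is a $g$-geodesic with
$$
g(\gamma',\gamma')=-\tau^2<0,\qquad \omega(\gamma')>0,
$$
and it belongs to $\C$. If $\C$ is free, then $c$ was closed, so the final velocity of $(\gamma,z)$ is a multiple of the initial one. The factor is $1$ because $z'\equiv1$, and $\gamma$ is closed. $\square$

\section{Connecting and closed timelike geodesics}\label{s4}

\noindent{\it Proof of Theorem \ref{tmain}.}
(1) Let $D>0$ be the diameter of $(M,h)$. Let $\alpha$ follow the integral curve of $K$ from $p$ for time $6D$, and then go to $q$ along a path of $h$-length at most $D$. By (\ref{eunit}),
$$
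L_h(\alpha)\le 7D<5\sqrt2\,D\le\sqrt2\int_\alpha\omega .
$$
Apply Theorem \ref{tcrit} to the class of $\alpha$ with fixed endpoints.

(2) A future-directed closed timelike curve satisfies (\ref{ecrit}) by (\ref{econe}), so Theorem \ref{tcrit} applies to its free class. For a past-directed curve, reverse it and then reverse the geodesic obtained. For the last assertion, apply Theorem \ref{tcrit} to the free class of the curve $\alpha$ of part (1) with $q=p$. $\square$

\begin{rema}{\rm
(1) By (\ref{econe}), the condition in Theorem \ref{tcrit} is also necessary. Replacing $6D$ by larger and larger times makes $\int_\alpha\omega$ unbounded, so $p$ and $q$ are joined by future-directed timelike geodesics in infinitely many classes.

(2) The geodesic $\gamma$ has Lorentzian length $\tau$. If $\tau$ is the largest solution in Step 1, then $\gamma$ is a longest timelike curve in $\C$. Indeed, take a timelike curve in $\C$ of length $\sigma$, and lift it to $N$ by letting $z$ be its proper time divided by $\sigma$. The lift lies in $\hat\C$ and is $g_\sigma$-null, so its $h_\sigma$-length is $\sqrt2\,T$. Thus $\ell(\sigma)\le\sqrt2\,T$, which gives $\sigma\le\tau$.
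}\end{rema}

\section{Conformally static spacetimes and further results}\label{s5}

If a positive function $\Omega$ is not invariant under the flow of $K$, the local product structure of Section \ref{s3} is lost for $\Omega g$. To transfer Theorem \ref{tmain} to $\Omega g$ we use the classical method of broken geodesics, for which no novelty is claimed (compare \cite{Ga}). It rests on one local fact \cite[Section 4.5]{HE}, \cite[Chapter 5]{O}.

\begin{itemize}
\item[(C)] Each point of a spacetime has a convex normal neighbourhood $U$. The geodesic chord in $U$ between two points of $U$ depends smoothly on them. If they are joined by a future-directed causal curve in $U$, then the chord is such a curve and, up to parametrization, it is the only longest one.
\end{itemize}

\begin{lema}\label{lpoly}
Let $\C$ be a class in a compact spacetime which contains a future-directed timelike curve. If the future-directed causal curves in $\C$ have bounded length for some Riemannian metric, then $\C$ contains a timelike geodesic.
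\end{lema}
\dem
Choose finitely many compact sets $A_i$ whose interiors cover the manifold, each inside a convex normal neighbourhood $U_i$. By the length bound and Lebesgue's covering lemma, there is an $n$ such that every future-directed causal curve in $\C$ splits into $n$ arcs, each lying in some $A_i$. Replacing these arcs by their chords in the $U_i$ keeps the class and does not decrease Lorentzian length.

Do this to a sequence of such curves whose Lorentzian lengths tend to the supremum. Along a subsequence, the $n$ sets $A_i$ used are fixed and the vertices converge. The chords then converge smoothly to future-directed causal or constant chords; discard the constant ones. The limit polygon $P$ lies in $\C$, since uniformly close curves are homotopic, and it attains the supremum.

The supremum is positive, so $P$ has a timelike side. A short arc of $P$ across a vertex cannot be lengthened, so by (C) it is a reparametrized geodesic. For a free class this applies at the base point as well. Hence all sides are timelike and there are no corners, and $P$ is a geodesic when parametrized by proper time. $\square$

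\begin{coro}
If $(M,g)$ is a compact static spacetime, both conclusions of Theorem \ref{tmain} hold for $\Omega g$, for every smooth $\Omega>0$.
\end{coro}
\dem
The metrics $g$ and $\Omega g$ have the same timelike curves and the same causal curves. By (\ref{edef}), a future-directed causal curve has $L_h\le\sqrt2\int\omega$, and the right side depends only on its class (this is the bound used in \cite{Su}). So Lemma \ref{lpoly} applies to $\Omega g$ in every class containing a timelike curve, after a reversal if necessary. Theorem \ref{tmain} provides a closed timelike curve, and a timelike curve between any two points. $\square$

\begin{coro}[{\cite[Theorem 1.2]{Sa}}]
Suppose that a compact spacetime $M$ has a globally hyperbolic regular covering. Then any finite conjugacy class $F$ of deck transformations which contains a closed timelike curve contains a closed timelike geodesic.
\end{coro}
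\dem
We may assume the curve is future-directed. Let $\C$ be its free class, and lift a Riemannian metric from $M$ to the covering. Take a compact set $A$ in the covering which projects onto $M$. Each future-directed causal curve in $\C$ has a lift running from $A$ to the compact set $A'=\bigcup_{\phi\in F}\phi(A)$. This lift lies in $J^+(A)\cap J^-(A')$, which is compact by global hyperbolicity. By strong causality, this set is covered by finitely many small coordinate neighbourhoods, each of which meets any causal curve in at most one arc, of uniformly bounded Riemannian length. So Lemma \ref{lpoly} applies to $\C$. $\square$

\medskip
The remaining result follows from the volume argument behind Poincar\'e's recurrence theorem. Another short proof is given in \cite[Section 2]{MC}.

\begin{prop}[{\cite[Theorem 1.1]{Sa}}]
If a compact spacetime $(M,g)$ has a timelike conformal vector field $K$, then $I^+(p)=I^-(p)=M$ for all $p\in M$.
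\end{prop}
\dem
Take $K$ future-directed. It is a Killing field of $g/|g(K,K)|$, so its time-one map $\Phi$ preserves the finite volume of that metric. Let $V=I^+(p)$. If $q\in\overline V$, then the neighbourhood $I^-(\Phi(q))$ of $q$ meets $V$, so $\Phi(q)\in V$. Thus $\Phi(\overline V)$ is a compact subset of $V$ whose volume is at least that of $V$. The open set $V\setminus\Phi(\overline V)$ has volume zero, so it is empty. Hence $V$ is open, closed and nonempty, and $V=M$. As $p$ is arbitrary, every chronological past equals $M$ too. $\square$

\end{document}
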